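\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\chicf}{\chi_{\mathrm{cf}}}

\begin{document}

\title[Brooks type results for conflict-free colorings]{A short proof of the Brooks type theorem for conflict-free colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(r,\Delta)$ be the largest conflict-free chromatic number of an $r$-uniform hypergraph of maximum degree $\Delta$. Pach and Tardos proved that $f(r,\Delta)\le\Delta+1$. A Brooks type theorem of Axenovich and Rollin gives ranges of the parameters where equality holds and ranges where one color can be saved. We give a short proof of this theorem, with explicit constants, whose only outside ingredient is the symmetric Local Lemma. We also give short proofs of the accompanying results and sharpen two bounds: $f(r,\Delta)$ has order exactly $\Delta^{1/\lceil r/2\rceil}$ for fixed $r$, and $f(r,\Delta)\le\Delta$ for all $r\ge3$ once $\Delta$ exceeds an absolute constant.
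\end{abstract}

\maketitle

\section{Introduction}

In a hypergraph with colored vertices, call an edge \emph{good} if some color occurs on it exactly once. The coloring is \emph{conflict-free} if all edges are good, and $\chicf(\HH)$ denotes the least number of colors in such a coloring of $\HH$. All hypergraphs here are finite. The \emph{degree} of a vertex is the number of edges containing it, and $\Delta(\HH)$ is the maximum degree.

For proper colorings, Kostochka, Stiebitz and Wirth \cite{KSW} extended Brooks' theorem to hypergraphs: among connected hypergraphs with edges of size at least two, only single edges, odd cycles and complete graphs need $\Delta(\HH)+1$ colors. Pach and Tardos \cite{PT} showed that $\Delta(\HH)+1$ colors also suffice for a conflict-free coloring. To study when the last color is needed, Axenovich and Rollin \cite{AR} introduced
\[
f(r,\Delta)=\max\{\chicf(\HH):\ \HH\text{ is $r$-uniform and }\Delta(\HH)\le\Delta\}.
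\]
We assume $r\ge2$ throughout. The definition in \cite{AR} asks for $\Delta(\HH)=\Delta$. This gives the same function, since one can add a disjoint star with $\Delta$ edges.

The purpose of this paper is a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 4]{AR}}]\label{main}
Let $r\ge2$ and $\Delta\ge1$.
\begin{enumerate}
\item We have $f(2,\Delta)=\Delta+1$, and $f(r,2)=3$ for every $r\notin\{3,5\}$.
\item If $r\ge100$ and $\Delta\ge22\ln r$, then $f(r,\Delta)\le\Delta$.
\item We have $f(4,\Delta)\le\Delta$ for every $\Delta\ge3$.
\end{enumerate}
\end{theorem}

In \cite{AR}, part (2) has unspecified constants in place of $100$ and $22$.

The other main results of \cite{AR} also have short proofs. The first of them refutes a conjecture of Akbari and Kano \cite{AK}. A \emph{$\{t,r-t\}$-factor} of a graph is a spanning subgraph all of whose degrees lie in $\{t,r-t\}$.

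\begin{theorem}[{\cite[Theorem 5]{AR}}]\label{factor}
For odd $t\ge1$, some simple $r$-regular graph has no $\{t,r-t\}$-factor, provided that $r$ is even or $r\ge(t+1)(t+2)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7]{AR}}]\label{four}
A connected $4$-uniform hypergraph of maximum degree $\Delta\ge1$ has conflict-free chromatic number $\Delta+1$ exactly when $\Delta=1$, or it is $2$-regular with an odd number of edges.
\end{theorem}

The last two statements go further than \cite{AR}. Theorem~\ref{order} removes a factor $\ln\Delta$ from the lower bound of \cite[Theorem 3]{AR}, and Theorem~\ref{absolute} removes the factor $\ln r$ from Theorem~\ref{main}(2).

\begin{theorem}\label{order}
Let $h=\lceil r/2\rceil$. There is a constant $c_r$ such that, for all $\Delta\ge1$,
\[
\frac{1}{4r}\,\Delta^{1/h}<f(r,\Delta)\le c_r\,\Delta^{1/h}.
\]
\end{theorem}

\begin{theorem}\label{absolute}
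If $r\ge1000$ and $\Delta\ge40$, then $f(r,\Delta)\le\Delta$. Moreover, there is an absolute constant $\Delta_0$ such that $f(r,\Delta)\le\Delta$ for all $r\ge3$ and $\Delta\ge\Delta_0$.
\end{theorem}

Section~\ref{back} discusses earlier work and contains the basic lemmas, and Section~\ref{constr} contains a construction. Theorem~\ref{main} is proved in Sections~\ref{p12} and~\ref{p3}. The remaining theorems are proved in Section~\ref{rest}, on which Theorem~\ref{main} does not depend.

\section{Background and previous results}\label{back}

Conflict-free colorings go back to work of Even, Lotker, Ron and Smorodinsky \cite{ELRS} on frequency assignment; see \cite{S} for a survey. We describe how our proof of Theorem~\ref{main} relates to earlier arguments.

For part (1) with odd $r$, the proof in \cite{AR} passes to the dual graph. It builds a regular graph from modified copies of $K_{r-1,r}$ and excludes a factor by two counts modulo $r-2t$. We keep its plan, in which $t+1$ blocks each force both colors onto a common edge. Our block, however, has just three edges, and neither duality nor regularity is needed. Bernshteyn et al.\ \cite{B} give related examples for the same range of $r$ among graphs with loops. Loops have no counterpart in a hypergraph, and our block can be read as a loopless substitute for a vertex carrying loops.

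Part (2) is deduced in \cite{AR} from a theorem of Kostochka, Kumbhat and \L uczak \cite{KKL} when $\Delta$ is small, and from a separate Local Lemma estimate when $\Delta$ is large. We replace both by the count in Lemma~\ref{count}. Giving most vertices one dummy color is a known idea. For example, D\k{e}bski and Przyby\l o \cite{DP} use it to prove a logarithmic bound for nearly regular graphs, with two rounds of the Local Lemma and the inequalities of Chernoff and Talagrand. Here one round is enough, and no concentration inequality is used.

For part (3) we use the greedy rule of \cite{AR}, which starts from three differently colored vertices of one edge, in the spirit of Lov\'asz's proof of Brooks' theorem \cite{L}. The main work in \cite{AR} is to find these three vertices, by a case analysis of extremal geodesics. We obtain them by growing a connected set until it meets every edge.

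The first lemma is the induction step used in \cite{AR} to reprove the Pach--Tardos bound.

\begin{lemma}\label{peel}
For $\Delta\ge0$ we have $f(r,\Delta+1)\le f(r,\Delta)+1$. In particular, $f(r,\Delta)\le\Delta+1$.
\end{lemma}

\begin{proof}
Given $\HH$ with $\Delta(\HH)\le\Delta+1$, take a maximal vertex set $S$ with at most one vertex in each edge, and delete $S$ and all edges meeting it. By maximality every remaining vertex loses an edge, so what is left has a conflict-free coloring with $f(r,\Delta)$ colors. One new color on $S$ makes the deleted edges good. Finally, $f(r,0)=1$.
\end{proof}

We use the Local Lemma of Erd\H{o}s and Lov\'asz in the following standard form; see \cite[Chapter 5]{AS}.

\begin{lemma}[Local Lemma]\label{lll}
Color the vertices of a hypergraph independently at random. To each edge assign an event of probability at most $p$ that depends only on the colors in that edge. If each edge meets at most $d$ others and $ep(d+1)\le1$, then some coloring avoids all these events.
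\end{lemma}

\begin{lemma}\label{count}
Let $k,m,n$ be positive integers with $m\le n$. Color $m$ vertices independently, using color $0$ with probability $n/(n+k)$ and each of the colors $1,\dots,k$ with probability $1/(n+k)$. The probability that none of $1,\dots,k$ is used exactly once is at most
\[
(e-1)^k\,(1+k/n)^{-m}.
\]
\end{lemma}

\begin{proof}
At most $\prod_i m^{a_i}/a_i!$ colorings use color $i$ exactly $a_i$ times for $i=1,\dots,k$. Each of them has probability $(1+k/n)^{-m}\prod_i n^{-a_i}$. As $m\le n$, their total probability is at most $(1+k/n)^{-m}\prod_i 1/a_i!$. Now sum over all $(a_1,\dots,a_k)$ with no entry equal to $1$, using $\sum_{a\ne1}1/a!=e-1$.
\end{proof}

\section{Construction of a hypergraph $\HH(t,r)$}\label{constr}

Let $t$ and $r$ be odd positive integers with $r\ge(t+1)(t+2)$. Since $(t+1)(t+2)\ge4t+2$ and $r$ is odd, we have $r>4t+2$. Only $t=1$ is needed for Theorem~\ref{main}.

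Call a red-blue coloring of an $r$-uniform hypergraph \emph{$t$-split} if every edge has exactly $t$ vertices of one of the two colors, its \emph{minority color}. The $1$-split colorings are precisely the conflict-free colorings with two colors.

A \emph{block} consists of the three edges
\[
P\cup R,\qquad Q\cup R,\qquad P\cup Q\cup T,
\]
where $P,Q,R,T$ are disjoint sets with
\[
|P|=|Q|=\frac{r-t-2}{2},\qquad |R|=\frac{r+t+2}{2},\qquad |T|=t+2.
\]
To form $\HH(t,r)$, take $t+1$ disjoint blocks and add an edge $E$ made of their $t+1$ sets $T$ and $r-(t+1)(t+2)$ new vertices. This hypergraph is $r$-uniform and has maximum degree $2$. For $t=1$ it has seven edges.

\begin{lemma}\label{block}
The hypergraph $\HH(t,r)$ has no $t$-split coloring.
\end{lemma}

\begin{proof}
Suppose it has one, and consider a block. Since $|R|>2t$, the edges $P\cup R$ and $Q\cup R$ have the same minority color, say red. Hence $P$ and $Q$ contain the same number $j\le t$ of red vertices. Then $P\cup Q$ has at least $r-3t-2>t$ blue vertices, so red is also the minority color of $P\cup Q\cup T$. Thus $T$ has exactly $t-2j$ red vertices. This number is odd and less than $|T|$, so $T$ contains both colors.

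This holds in all $t+1$ blocks, so $E$ has more than $t$ vertices of each color, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}(1) and (2)}\label{p12}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The upper bounds come from Lemma~\ref{peel}, and the complete graph $K_{\Delta+1}$ gives $f(2,\Delta)\ge\Delta+1$. For odd $r\ge7$, Lemma~\ref{block} with $t=1$ gives $f(r,2)\ge3$.

For even $r$, take the edges $P\cup Q$, $Q\cup R$ and $R\cup P$, where $P,Q,R$ are disjoint sets of size $r/2$. In a conflict-free red-blue coloring each edge would have $1$ or $r-1$ red vertices. The sum of these three odd numbers would count every red vertex twice, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $k=\lceil21\ln r\rceil$. Since $r\ge100$, we have $k\le r$ and $k+1\le22\ln r$. By Lemma~\ref{peel} it is enough to show that $f(r,k+1)\le k+1$.

Color an $r$-uniform hypergraph of maximum degree at most $k+1$ as in Lemma~\ref{count}, with $n=r$. Since $1+x\ge2^x$ on $[0,1]$, we have $(1+k/r)^r\ge2^k$. So an edge fails to be good with probability at most
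\[
\Bigl(\frac{e-1}{2}\Bigr)^k\le e^{-k/7}\le r^{-3}.
\]
Each edge meets at most $rk\le r^2$ others, and $e(r^2+1)r^{-3}<1$. The Local Lemma gives a conflict-free coloring with the colors $0,1,\dots,k$.
\end{proof}

\section{Proof of Theorem \ref{main}(3)}\label{p3}

Let $\HH$ be $4$-uniform with $\Delta(\HH)\le\Delta$, where $\Delta\ge3$. Call two vertices \emph{adjacent} if they lie in a common edge. We may assume that $\HH$ is connected and has an edge.

Once three vertices of an edge are colored, the fourth needs to avoid just one color to make the edge good. Indeed, either some color occurs exactly once among the three, or all three have the same color. In both cases it suffices to avoid that color.

Grow a set $W$ from a single vertex, adding one vertex adjacent to the current set at a time, and stop as soon as $W$ meets every edge. Let $v$ be the last vertex put into $W$. Then $W$ is connected under adjacency, and some edge $E$ satisfies $E\cap W=\{v\}$.

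Give the three vertices of $E\setminus\{v\}$ three different colors. Then $E$ will be good whatever color $v$ receives. Next color the other vertices outside $W$, in any order. Finally color the vertices of $W$ in order of nonincreasing distance from $v$ within $W$, ending with $v$.

Every vertex $u\ne v$ is adjacent to a vertex that comes later. If $u\notin W$, this is because every edge meets $W$. If $u\in W$, take a neighbor in $W$ closer to $v$. Thus $u$ is the last vertex of at most $\Delta-1$ edges. Also, $v$ is the last vertex of at most $\Delta-1$ edges other than $E$. So each vertex after the first three has at most $\Delta-1$ colors to avoid, and $\Delta$ colors suffice to make all edges good. \qed

\section{Proofs of Theorems \ref{factor}--\ref{absolute}}\label{rest}

\begin{proof}[Proof of Theorem \ref{factor}]
For even $r$ take $K_{r+1}$, as in \cite{AR}: a graph of odd order cannot have all degrees odd.

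For odd $r$, take two copies of $\HH(t,r)$ and identify their corresponding vertices of degree one. Every vertex now lies in exactly two edges. Exchanging the roles of vertices and edges gives a loopless $r$-regular multigraph $G_0$. A $\{t,r-t\}$-factor of $G_0$ would give a $t$-split coloring of $\HH(t,r)$, so there is none by Lemma~\ref{block}.

To obtain a simple $r$-regular graph $G$, we use a standard substitution. Replace each edge $uv$ of $G_0$ by a new copy of $K_{r,r}$ with one edge $xy$ removed, together with the edges $ux$ and $vy$. Suppose $F$ is a $\{t,r-t\}$-factor of $G$. All its degrees are congruent to $t$ modulo $r-2t$, so in each copy the two sides have congruent degree sums. The difference of these sums is $\mathbf 1_F(ux)-\mathbf 1_F(vy)$, and $r-2t>1$. Hence $F$ contains both or neither of $ux$ and $vy$. Keeping $uv$ when it contains both gives a $\{t,r-t\}$-factor of $G_0$, a contradiction.
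\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The case $\Delta=1$ is clear, and Theorem~\ref{main}(3) covers $\Delta\ge3$. Let $\Delta=2$, so that three colors suffice by Lemma~\ref{peel}. A red-blue coloring is conflict-free if and only if every edge has an odd number of red vertices. This linear system over $\mathbb F_2$ is inconsistent if and only if some family consisting of an odd number of edges covers every vertex an even number of times. Since $\Delta=2$, such a family contains every edge that meets one of its members, and so by connectivity it contains all edges. It therefore exists exactly when the hypergraph is $2$-regular with an odd number of edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Put $s=\lfloor r/2\rfloor=r-h$. The upper bound is the usual Local Lemma argument, as in \cite{AR}. Color uniformly at random with $k$ colors. An edge that is not good sees at most $s$ colors, which has probability at most $k^s(s/k)^r=s^rk^{-h}$. Each edge meets fewer than $r\Delta$ others, so $k=\lceil(ers^r\Delta)^{1/h}\rceil$ colors suffice.

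For the lower bound, we replace the random hypergraphs of \cite{KKL,AR} by an explicit one. Let $k=\lfloor\Delta^{1/h}/(4r)\rfloor$. We may assume $k\ge1$, and we put $n=2rk$. The vertex set is $\mathbb Z_n$. An $r$-set is an edge if it contains $s$ distinct pairs $\{x,y\}$, $x\ne y$, with the same sum $x+y$. Note that distinct pairs with the same sum are disjoint.

An edge is determined by the sum, one element of each pair, and $r-2s$ further vertices, so there are at most $n^{h+1}$ edges. By translation invariance all degrees are equal. They are therefore at most $rn^h\le r2^{-h}\Delta\le\Delta$.

Take any coloring with $k$ colors, and consider the pairs contained in a color class of size at least $3$. Smaller classes contain at most one pair each, so by convexity the number of pairs considered is at least
\[
k\binom{2r}{2}-k>n(r-1).
\]
Hence at least $r\ge s+1$ of them have the same sum. If $r$ is even, take the union of $s$ of these pairs. If $r$ is odd, take one of them, a third vertex $z$ of the same color, and $s-1$ of the other pairs that avoid $z$. In both cases we get an edge that is not good. Thus $f(r,\Delta)\ge k+1$.
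\end{proof}

\begin{proof}[Proof of Theorem \ref{absolute}]
We use the theorem of Beck and Fiala \cite{BF}: for every hypergraph of maximum degree at most $\Delta$ and every $\alpha\in[0,1]$, there is a vertex set $X$ such that $\bigl||E\cap X|-\alpha|E|\bigr|\le\Delta$ for all edges $E$.

Let $\HH$ be $r$-uniform with $r\ge1000$ and $\Delta(\HH)\le40$. Taking $\alpha=1000/r$, we get $960\le|E\cap X|\le1040$ for all $E$. Give color $0$ to all vertices outside $X$, and color $X$ as in Lemma~\ref{count} with $k=39$ and $n=1040$. An edge then fails to be good with probability at most
\[
(e-1)^{39}\,(1.0375)^{-960}<e^{22}e^{-35}=e^{-13}.
\]
This event depends only on the colors in $E\cap X$. That set meets at most $d=1040\cdot39$ other edges, and $d+1<e^{11}$. The Local Lemma, applied to the sets $E\cap X$, gives $f(r,40)\le40$. Lemma~\ref{peel} extends this to all $\Delta\ge40$.

For each of the finitely many $r$ with $3\le r<1000$, Theorem~\ref{order} gives $f(r,\Delta)\le c_r\sqrt\Delta$, which is at most $\Delta$ for large $\Delta$.
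\end{proof}

\section{Conclusions and Open Questions}

Axenovich and Rollin ask whether $f(r,\Delta)\le\Delta$ for all $r,\Delta\ge3$. Theorem~\ref{absolute} confirms this for all but finitely many values of $\Delta$, uniformly in $r$. By Lemma~\ref{peel}, the full statement is equivalent to $f(r,3)\le3$ for all $r\ge3$, which we have not proved for $r\ge5$.

Our construction also leaves $f(5,2)$ undetermined, since the edge $E$ of $\HH(1,r)$ needs at least six vertices. See \cite{B} for partial results on the corresponding question about $\{1,4\}$-factors of $5$-regular graphs.

\end{document}
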